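# A short proof of stable regularity for relational structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackerman, Freer and Patel proved that every large finite stable relational structure has an equitable partition of polynomial size such that each relation is almost constant on every product of parts. We give a self-contained proof from three short lemmas. It uses no excellent sets, Ramsey theory, VC theory or random sampling. Parts of equal size come from applying one extremal lemma at two scales. The proof also lowers the exponent in the number of parts. For languages without unary symbols, the new exponent is within 1 of optimal.

## 1. Introduction

### The theorem

Let $\mathcal L$ be a nonempty finite relational language with positive arities. Let $\mathcal M$ be a finite $\mathcal L$-structure with universe $M$.

A **position** is a pair $\kappa=(E,j)$, where $E\in\mathcal L$ has arity $k$ and $1\le j\le k$. A **$\kappa$-slice**, or simply a **slice**, is a set
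$$\{x\in M:(b_1,\dots,b_{j-1},x,b_{j+1},\dots,b_k)\in E^{\mathcal M}\}$$
with all $b_i\in M$.

A **$\kappa$-tree of height $h$** consists of points $a_u\in M$ for $u\in\{0,1\}^h$, called its leaves, and $\kappa$-slices $S_v$ for $v\in\{0,1\}^{<h}$. We require that $a_u\in S_v$ whenever $u$ extends $v1$, and $a_u\notin S_v$ whenever $u$ extends $v0$.

For an integer $\tau\ge1$, the structure has the **non-$\tau$-branching property** if no position has a tree of height $\tau$. All trees then have height at most $\tau-1$. This is the stability hypothesis of [AFP]; Remark 5 discusses a misprint in its statement there.

Put $n_{\mathcal L}=|\mathcal L|\cdot\max_E\operatorname{arity}(E)$ and $g=\lceil 5n_{\mathcal L}\tau\log_2\tau\rceil$. A partition is **equitable** if the sizes of its parts differ by at most 1.

**Theorem A** (Ackerman–Freer–Patel [AFP, Theorem 4.8]). *Let $0<\varepsilon<2^{-(g+1)(g+2)}$. Suppose that $\mathcal M$ has the non-$\tau$-branching property and that $|M|$ is sufficiently large in terms of $\mathcal L,\tau,\varepsilon$. Then there are an $\mathcal L$-structure $\mathcal N$ on $M$ and an equitable partition $\mathcal P$ of $M$ with $|\mathcal P|\le\varepsilon^{-g-2}$ such that, for every $E\in\mathcal L$ of arity $k$ and every product $Q=P_1\times\dots\times P_k$ of parts (not necessarily distinct):*

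*(i) $E^{\mathcal N}\cap Q$ is $\emptyset$ or $Q$; that is, $\mathcal P$ is indivisible in $\mathcal N$;*

*(ii) $|(E^{\mathcal M}\,\triangle\,E^{\mathcal N})\cap Q|\le k\varepsilon|Q|$.*

### Previous work

Malliaris and Shelah [MS] proved the stable regularity lemma for graphs. They introduced good and excellent sets, and obtained parts of equal size by random sampling and VC theory. The proof in [AFP] extends this method. It is the only proof of Theorem A in full generality that we know of.

Malliaris and Pillay [MP] gave a short model-theoretic proof for graphs, without explicit bounds or equitability. Chernikov and Starchenko [CS] treated stable hypergraphs, with definable partitions that need not be equitable.

For graphs, Terry and Wolf [TW] outlined a simpler proof in which a "symmetry lemma" for pairs of good sets replaces excellence. Conant and Terry [CT] developed this approach for real-valued binary functions. They avoid VC theory, but still use random sampling to get equitable partitions.

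The best bounds for graphs are due to Coregliano and Jeronimo [CJ]. For Littlestone dimension $\ell$, they obtain equitable partitions into $(1+o(1))\varepsilon^{-\ell-1}$ excellent sets, and they prove a matching lower bound for equitable partitions into good sets.

### What is new

Let $s=\sum_{E\in\mathcal L}\operatorname{arity}(E)\le n_{\mathcal L}$ be the number of positions, and put
$$d=s(\tau-1).$$

**Theorem B.** *Let $0<\varepsilon<1$. Suppose that $\mathcal M$ has the non-$\tau$-branching property and that $|M|$ is sufficiently large in terms of $d$ and $\varepsilon$. Then (i) and (ii) hold for some structure $\mathcal N$ on $M$ and some equitable partition with exactly $\lceil10/\varepsilon\rceil^{d+1}$ parts.*

This implies Theorem A and removes the factor $5\log_2\tau$ from its exponent. The main contribution is the proof, which replaces each of the three components of the original argument.

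| Task | In [AFP] | Here |
|---|---|---|
| Handle all positions at once | Labelled trees of witnesses and a Ramsey theorem for trees | Add up their ranks (Lemma 1) |
| Make the parts equal in size | A sequence of allowed sizes, random refinement, a hypergeometric tail bound, the tree–order correspondence and a bound on the number of traces | Apply Lemma 1 again (Lemma 2) |
| Make relations almost constant on products | Iterated majorities, a hierarchy of goodness notions and excellence | Change one coordinate at a time (Lemma 3) |

The principal new step is Lemma 2. It removes the random sampling used in [MS], [AFP] and [CT], so it simplifies the proof even for graphs.

Several ingredients are known. Good sets, their extraction from a bound on trees, and the spreading of leftover points come from [MS]. The rank of a single position is Shelah's 2-rank [Sh], or Littlestone dimension [Li]. Lemma 3 is the standard argument behind the Efron–Stein inequality. It extends the symmetry lemma of [TW] to all arities, and Fox, Pach and Suk [FPS] use essentially the same inequality. The proportional selection in Lemma 2 resembles the construction of $\varepsilon$-approximations from partitions in computational geometry [Ma]. No outside result is used below.

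## 2. The proof

Assume that $\mathcal M$ has the non-$\tau$-branching property. A nonempty set $A\subseteq M$ is **$\delta$-good** if every slice $S$ satisfies
$$\min\{|A\cap S|,\ |A\setminus S|\}\le\delta|A|.$$

**Lemma 1 (large good sets).** *For $0<\delta<1$, every nonempty $X\subseteq M$ contains a $\delta$-good set of size at least $\delta^d|X|$.*

*Proof.* For nonempty $A\subseteq M$, let $\rho_\kappa(A)$ be the greatest height of a $\kappa$-tree with all leaves in $A$. Put $\rho(A)=\sum_\kappa\rho_\kappa(A)$, so that $0\le\rho(A)\le d$. Choose a nonempty $A\subseteq X$ maximizing
$$w(A)=\delta^{\rho(A)}|A|.$$
Then $|A|\ge w(A)\ge w(X)\ge\delta^d|X|$.

Let $S$ be a $\kappa$-slice for which $A\cap S$ and $A\setminus S$ are both nonempty. These sets cannot both contain the leaves of a $\kappa$-tree of height $\rho_\kappa(A)$, since joining two such trees under the root $S$ would give a taller tree in $A$. No summand of $\rho$ increases on passing to a subset, so one of the two sets, say $T$, has $\rho(T)\le\rho(A)-1$. Now $w(T)\le w(A)$ gives $|T|\le\delta|A|$. ∎

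To shrink a good set to a prescribed size, we cut it into much better sets and keep the same proportion of each. Every slice almost contains or almost misses each piece, so it does not matter which points we keep.

**Lemma 2 (good sets of prescribed size).** *Let $1/\delta\ge2$ be an integer, and let $m$ be a sufficiently large integer in terms of $d$ and $\delta$. Every $X\subseteq M$ with $|X|\ge\delta^{-d}m$ contains a $3\delta$-good set of size exactly $m$.*

*Proof.* We may assume that $|X|=\delta^{-d}m$. Lemma 1 gives a $\delta$-good set $A\subseteq X$ with $|A|\ge m$. Put $\alpha=m/|A|\le1$ and $\eta=\delta^{d+1}$, so that $\eta|A|\le\delta m$.

Use Lemma 1 repeatedly to partition $A$ into $\eta$-good sets $A_1,\dots,A_r$. Each step removes at least an $\eta^d$ fraction of what remains. Hence, for large $m$,
$$r\le1+\eta^{-d}\ln(\delta^{-d}m)\le\delta m.$$
Take any $\lceil\alpha|A_i|\rceil$ points from each $A_i$. This gives at least $m$ points in all. Let $B$ consist of any $m$ of them.

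Given a slice, let $T$ be that slice or its complement, chosen so that $|T\cap A|\le\delta|A|$. For every $i$,
$$|T\cap B\cap A_i|\le\alpha|T\cap A_i|+\eta|A_i|+1.\tag{1}$$
This is clear if $|T\cap A_i|\le\eta|A_i|$. Otherwise goodness gives $|A_i|\le|T\cap A_i|+\eta|A_i|$, and (1) follows from $|B\cap A_i|\le\alpha|A_i|+1$. Summing (1) over $i$ gives
$$|T\cap B|\le\alpha\delta|A|+\eta|A|+r\le3\delta m.\qquad∎$$

**Lemma 3 (products of good sets).** *Let $E\in\mathcal L$ have arity $k$, and let $P_1,\dots,P_k$ be $\theta$-good sets, not necessarily distinct. On $Q=P_1\times\dots\times P_k$, the indicator function $f$ of $E^{\mathcal M}$ is constant outside a set of at most $2k\theta|Q|$ tuples.*

*Proof.* Let $x,y$ be independent uniform elements of $Q$. Put $z^j=(y_1,\dots,y_j,x_{j+1},\dots,x_k)$, so that $z^0=x$ and $z^k=y$.

The tuples $z^{j-1}$ and $z^j$ agree outside coordinate $j$. Condition on these common coordinates. They determine a slice $S$, and $f(z^{j-1})\ne f(z^j)$ exactly when $S$ contains just one of $x_j,y_j$. This has probability $2p(1-p)\le2\theta$, where $p=|S\cap P_j|/|P_j|$.

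Summing over $j$ gives $\Pr[f(x)\ne f(y)]\le2k\theta$. So for some fixed $y$, at most $2k\theta|Q|$ tuples $x\in Q$ have $f(x)\ne f(y)$. ∎

**Proof of Theorem B.** Put
$$n=|M|,\qquad \delta=\frac1{\lceil10/\varepsilon\rceil},\qquad K=\delta^{-d-1},\qquad m=\left\lfloor\frac{n}{(1+\delta)K}\right\rfloor.$$
Take $n$ large enough that Lemma 2 applies and $\delta m\ge3$.

Remove from $M$, one after another, $K$ sets of size $m$ that are $3\delta$-good. Lemma 2 allows this because the number of remaining points is always at least
$$n-Km\ge\delta Km=\delta^{-d}m.$$
Distribute the leftover points among these $K$ sets as evenly as possible. The result is an equitable partition $\mathcal P$, whose parts have size at least $m$ and at most
$$\lceil n/K\rceil\le(1+\delta)(m+1)+1\le m+2\delta m.$$
Each part is a $3\delta$-good set of size $m$ together with at most $2\delta m$ further points. It is therefore $5\delta$-good.

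On each product $Q$ of $k$ parts, give $E^{\mathcal N}$ the constant value supplied by Lemma 3. Then (i) holds. At most $10k\delta|Q|\le k\varepsilon|Q|$ tuples of $Q$ change, which is (ii). ∎

**Proof of Theorem A.** If $\tau=1$, every slice is $\emptyset$ or $M$. Every relation is then constant, and we take $\mathcal N=\mathcal M$ and $\mathcal P=\{M\}$.

If $\tau\ge2$, then $g\ge\max\{d,2\}$, so
$$11^{d+1}\le2^{4(g+1)}\le2^{(g+1)(g+2)}<1/\varepsilon.$$
Theorem B now gives $|\mathcal P|\le(11/\varepsilon)^{d+1}\le\varepsilon^{-d-2}\le\varepsilon^{-g-2}$. ∎

## 3. Complements

Nothing in this section is needed for Theorems A and B. We first show that the exponent $d+1$ cannot be lowered below $d$, even without equitability.

**Proposition 4.** *Suppose that $\tau\ge2$ and all arities in $\mathcal L$ are at least 2. There is $c=c(\mathcal L,\tau)>0$ such that, for all sufficiently small $\varepsilon$, there are arbitrarily large structures with the non-$\tau$-branching property in which (i) and (ii) force $|\mathcal P|\ge c\varepsilon^{-d}$.*

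*Proof.* Fix $D\ge1$ and split $[D]=\{1,\dots,D\}$ into sets $I_{E,j}$, possibly empty, indexed by the positions. We read $j$ modulo the arity of $E$. Put
$$R=\left\lfloor\frac1{13s^23^sD\varepsilon}\right\rfloor,$$
and let $n$ be a multiple of $3DR^D$. Let $M=X\sqcup Y\sqcup Z$, where each of the three sets has size $n/3$. Label the points of $X$ by vectors in $[R]^D$ and those of $Y$ by pairs in $[D]\times[R]$. Within each set, use every label equally often.

Put $(a_1,\dots,a_k)$ in $E^{\mathcal M}$ when, for some $j$:

- $a_j\in X$, with label $u$ say;
- $a_{j+1}\in Y$, with label $(i,u_i)$ for some $i\in I_{E,j}$;
- all other entries lie in $Z$.

*Heights of trees.* A nonempty $(E,j)$-slice has one of three forms:

- (a) the points of $X$ whose label $u$ satisfies $u_i=v$, for some fixed $i\in I_{E,j}$ and $v\in[R]$;
- (b) a union of $|I_{E,j-1}|$ label classes of $Y$;
- (c) the set $Z$.

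Consider an $(E,j)$-tree of height $h\ge2$. Its root slice contains $2^{h-1}$ leaves, any two of which are separated by a slice. No slice separates two points of $Z$ or two points with the same label. So the root does not have form (c), and if it has form (b) then $2^{h-1}\le|I_{E,j-1}|$.

If the root has form (a), the $h$ slices along the branch $11\dots1$ are distinct and contain a common point of $X$. They therefore have form (a) with distinct indices $i$. In all cases,
$$h\le|I_{E,j}|\qquad\text{or}\qquad2^{h-1}\le|I_{E,j-1}|.\tag{2}$$

*Number of parts.* Suppose that $\mathcal N$ and $\mathcal P$ satisfy (i) and (ii). The $(E,j)$-*link* of a point $a$ is the set of tuples in $M^{k-1}$ that satisfy $E$ when $a$ is inserted in place $j$. Let $e(a)$ be the sum, over all positions, of the density of the symmetric difference between the links of $a$ in $\mathcal M$ and in $\mathcal N$.

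By (ii), the average of $e$ over $M$ is at most $s^2\varepsilon$. So at least half the points of $X$ have $e(a)\le6s^2\varepsilon$, and these points carry at least $R^D/2$ different labels.

Take two such points $a,a'$ whose labels differ, say in a coordinate $i\in I_{E,j}$. Their $(E,j)$-links in $\mathcal M$ differ on a set of density at least
$$\frac{3^{-s}}{DR}\ge13s^2\varepsilon>e(a)+e(a').$$
Their links in $\mathcal N$ therefore differ too, so by (i) they lie in different parts. Hence
$$|\mathcal P|\ge R^D/2=\Omega_{s,D}(\varepsilon^{-D}).\tag{3}$$

Now take $D=d$ and all $|I_{E,j}|=\tau-1$. Then (2) excludes trees of height $\tau$, and (3) is the required bound. ∎

**Remark 5 (the hypothesis must cover every position).** Definition 1.9 of [AFP] numbers the variables from $0$ and prints the range $0\le j<\operatorname{arity}(E)-1$, which omits the last variable. This is a misprint: the proof of their Proposition 3.9 uses every variable.

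Theorem A would be false with the last variable omitted. In the construction above, take one binary symbol $E$, with $I_{E,1}=\emptyset$ and $|I_{E,2}|=D=511$. By (2), there is no $(E,1)$-tree of height $\tau=10$. By (3), the partition needs $\Omega(\varepsilon^{-511})$ parts, whereas $g+2=335$.

**Remark 6 (symmetric relations).** All positions of a symmetric relation have the same slices, so only one of them needs to be counted in $\rho$. For a single uniform hypergraph, Theorem B therefore holds with $d=\tau-1$. For graphs of Littlestone dimension $\ell$, it gives $\lceil10/\varepsilon\rceil^{\ell+1}$ parts. This recovers the exponent of [CJ], though not their sharp constant.
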